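\documentclass[reqno, 12pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\PSLR}{\operatorname{PSL}(2,\RR)}
\newcommand{\vol}{\operatorname{vol}}

\title{An elementary proof of uniform bounds for period integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=\Gamma\backslash\PSLR$ be compact. Tanis and Vishe showed that twisted averages of smooth functions along horocycles of $M$ decay at a polynomial rate whose exponent does not involve the spectral gap. We give a short proof of their theorem, with the better exponent $1/6$. It uses only Stone's theorem, Sobolev embedding and the trivial upper bound for the number of lattice points in a hyperbolic disc.
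\end{abstract}
\maketitle

\section{Introduction}

Let $G=\PSLR$, and let $M=\Gamma\backslash G$ be the quotient by a cocompact lattice. Put
$$
n(t):=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
a(y):=\begin{pmatrix}e^{y/2}&0\\0&e^{-y/2}\end{pmatrix},\quad
\bar n(z):=\begin{pmatrix}1&0\\z&1\end{pmatrix}.
$$
The group $G$ acts on functions on $M$ by $(g\cdot f)(x)=f(xg)$. Let $X$, $Y$ and $Z$ be the generators of $n$, $a$ and $\bar n$ respectively, viewed as differential operators. We write $dg$ both for Haar measure on $G$ and for the measure it induces on $M$.

For an integer $s\geq0$ and $p\in\{2,\infty\}$, set
$$
S_{p,s}(f):=\sum_{B}\|Bf\|_{p},
$$
where $B$ runs over the monomials in $X,Y,Z$ of order at most $s$. Norms of fractional order, defined by interpolation, appear only when we quote earlier results. Since $M$ is compact and three dimensional, Sobolev embedding gives $\|f\|_\infty\ll S_{2,2}(f)$. Implied constants may always depend on $\Gamma$ and on the number of derivatives taken. Any other dependence is shown by a subscript.

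\subsection{Bounds for period integrals}
Let $\psi(t):=e^{i\lambda t}$, with $\lambda\in\RR\setminus\{0\}$. We study the period integrals
$$
f\star\sigma_T(x):=\frac1T\int_0^T\psi(t)f(xn(t))\,dt,\qquad x\in M,\quad T\geq1.
$$
For $f$ of zero average, Venkatesh \cite[Lemma 3.1]{V} bounded them by a negative power of $T$, with an exponent depending on the spectral gap of $M$. Tanis and Vishe \cite[Theorem 1.2]{TV} obtained an absolute exponent. (Our $\lambda$ is their $a$.)

\begin{theorem}[Tanis--Vishe]\label{thm:TV}
Suppose that $f\in C^\infty(M)$ has zero average. For every integer $k\geq0$, every $\ve>0$ and every $T\geq1$,
\begin{align*}
S_{\infty,k}(f\star\sigma_T)&\ll_{\ve}(1+|\lambda|^{-1/2})\,T^{2k-1/9+\ve}S_{2,k+11/2+\ve}(f),\\
S_{\infty,k}(f\star\sigma_T)&\ll_{\lambda,\ve}T^{2k-(9-\sqrt{73})/4+\ve}S_{2,k+11/2+\ve}(f).
\end{align*}
\end{theorem}

We prove the following stronger statement.

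\begin{theorem}\label{thm:main}
For every $f\in C^\infty(M)$, every integer $k\geq0$ and every $T\geq1$,
\begin{equation}\label{eq:main}
S_{\infty,k}(f\star\sigma_T)\ll(1+|\lambda|^{-1/2})\,T^{2k-1/6}S_{2,k+3}(f).
\end{equation}
\end{theorem}

Since $1/9<(9-\sqrt{73})/4<1/6$ and $3<11/2$, this contains both bounds of theorem \ref{thm:TV}.

The exponent $1/6$ was first reached, up to a logarithm, by Flaminio, Forni and Tanis \cite[Theorem 1.1]{FFT}. For $f$ of zero average, $s>7$ and $|\lambda|T\geq e$, they show that
$$
\|f\star\sigma_T\|_\infty\ll_s(1+|\lambda|^{-1/6})\,T^{-1/6}\log^{1/2}(|\lambda|T)\,S_{2,s}(f).
$$
Theorem \ref{thm:main} has no logarithm and needs fewer derivatives. On the other hand, their bound has a better dependence on small $\lambda$, and they also treat non-compact quotients.

\subsection{Sparse equidistribution}
Such bounds were introduced in \cite{V} to study horocycle orbits at the times $m^{1+\delta}$, which Shah conjectured to be equidistributed. This was proved for $\delta$ small in terms of the spectral gap in \cite{V}, for all $\delta<1/26$ in \cite{TV}, and for $\delta<1/13$ in \cite{FFT}. We record what the same deduction gives here.

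\begin{theorem}\label{thm:sparse}
If $0\leq\delta<1/11$, then for every $x\in M$ and $f\in C(M)$,
$$
\lim_{N\to\infty}\frac1N\sum_{m=1}^Nf(xn(m^{1+\delta}))=\frac1{\vol(M)}\int_Mf\,dg.
$$
\end{theorem}

The gain over $1/13$ comes only from keeping track of $\lambda$ in a sum over frequencies. The bound of \cite{FFT} would give it as well.

\subsection{Remarks}
Like \cite{V} and \cite{TV}, we first replace $f$ by a shorter average $F=f\star\sigma_H$, which is small in $L^2(M)$. Those papers then prove that $|F|^2$ equidistributes along the orbit. In \cite{TV}, doing so with an absolute exponent requires the Flaminio--Forni expansion in invariant distributions \cite{FF}, Kirillov models, a classification of equivariant forms on pairs of representations, Weyl's law and an iteration. The proof in \cite{FFT} instead solves a twisted cohomological equation and studies the scaling of its invariant distributions.

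Our observation is that an upper bound for the orbit average of $|F|$ is enough, and that this requires no equidistribution. The function $F$ varies on the scale $H^{-1}$ in the direction $Y$, and $H^{-2}$ in the direction $Z$. Thickening an orbit of length $T=H^3$ by these amounts gives a tube of volume one. A crude count shows that this tube covers $M$ with multiplicity bounded in $L^2(M)$, and the Cauchy--Schwarz inequality finishes the proof. We never decompose $L^2(M)$ into irreducible representations.

Several ingredients have precedents. A rescaled trace inequality, combined with a count of close returns, is the geometric part of \cite{FFT}; lemma \ref{lem:mult} is a mean square substitute for their estimate of the \emph{average width}. Reznikov and Su \cite{RS} bound periods of a fixed Maass form by unfolding a thickened cycle and estimating the resulting counting function in $L^2$, using spectral asymptotics for lattice points. Proposition \ref{prop:L2} is essentially the mean square estimate of \cite[Section 3.1]{TV}. We reprove it from the commutation of the horocycle and geodesic flows, an idea used to study spectral measures in \cite{FU} and \cite{Ti}. No result of these papers is assumed below.

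The proof of theorem \ref{thm:main} occupies sections \ref{sec:tube} and \ref{sec:proof}. Section \ref{sec:sparse} contains only the application.

\section{Thickened horocycles}\label{sec:tube}

\subsection{Coordinates and lattice points}
The map
$$
(t,z,y)\mapsto n(t)\bar n(z)a(y)=
\begin{pmatrix}(1+tz)e^{y/2}&te^{-y/2}\\ ze^{y/2}&e^{-y/2}\end{pmatrix}
$$
from $\RR^3$ to $G$ is injective. In these coordinates,
\begin{equation}\label{eq:coord}
\partial_y=Y,\qquad\partial_z=e^yZ,\qquad\partial_t=e^{-y}X+2zY-z^2e^yZ.
\end{equation}
This change of frame has constant determinant, so we may normalize Haar measure by $dg=dt\,dz\,dy$.

For $x=\Gamma g\in M$, let $\Gamma_x:=g^{-1}\Gamma g$ be the stabilizer of $x$ in $G$. Let $\|\gamma\|$ denote the Hilbert--Schmidt norm of $\gamma\in G$. The following bound is standard.

\begin{lemma}\label{lem:count}
For all $x\in M$ and $R\geq1$, we have $\#\{\gamma\in\Gamma_x:\|\gamma\|\leq R\}\ll R^2$.
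\end{lemma}
\begin{proof}
We can choose $g$ in a fixed compact set. Conjugation by $g$ then changes norms by a bounded factor, so it suffices to count in $\Gamma$. In the hyperbolic plane, $\|\gamma\|^2=2\cosh\operatorname{dist}(i,\gamma i)$. The unit discs centred at the points $\gamma i$, for $\gamma\in\Gamma$, have bounded overlap because $\Gamma$ is discrete. Those with $\|\gamma\|\leq R$ lie in a disc of radius $2\log R+1$, whose area is $O(R^2)$.
\end{proof}

\subsection{The multiplicity of a tube}
For $H\geq1$, consider the set
$$
U:=\{n(t)\bar n(z)a(y):0\leq t\leq H^3,\ 0\leq z\leq H^{-2},\ 0\leq y\leq H^{-1}\},
$$
which has volume one. For $x,w\in M$, let $m_x(w):=\#\{g\in U:xg=w\}$. Then for every measurable $\Phi\geq0$ on $M$,
\begin{equation}\label{eq:unfold}
\int_U\Phi(xg)\,dg=\int_M\Phi\,m_x\,dg.
\end{equation}

\begin{lemma}\label{lem:mult}
We have $\|m_x\|_2\ll1$, uniformly in $x\in M$ and $H\geq1$.
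\end{lemma}
\begin{proof}
Since $m_x(xg)=\#\{\gamma\in\Gamma_x:\gamma g\in U\}$, taking $\Phi=m_x$ in \eqref{eq:unfold} gives
$$
\|m_x\|_2^2=\sum_{\gamma\in\Gamma_x}\vol(U\cap\gamma^{-1}U).
$$
Let $s=3\log H$. The conjugation $g\mapsto a(-s)ga(s)$ preserves volume. It carries $\Gamma_x$ to $\Gamma_{x'}$, where $x'=xa(s)$, and it carries $U$ to
$$
V:=\{n(t)\bar n(z)a(y):0\leq t\leq1,\ 0\leq z\leq H,\ 0\leq y\leq H^{-1}\}.
$$
Hence
\begin{equation}\label{eq:overlap}
\|m_x\|_2^2=\sum_{\gamma\in\Gamma_{x'}}\vol(V\cap\gamma^{-1}V).
\end{equation}

Suppose that $g=n(t)\bar n(z)a(y)$ and $\gamma g=n(t')\bar n(z')a(y')$ both lie in $V$. With $\rho:=e^{(y-y')/2}$, we have
$$
\gamma=n(t')\begin{pmatrix}\rho^{-1}&0\\ z'\rho^{-1}-z\rho&\rho\end{pmatrix}n(-t).
$$
If $\pm(c,d)$ is the bottom row of $\gamma$, it follows that $|c|=|z'\rho^{-1}-z\rho|$ and $|ct+d|=\rho$. As $t,t'\in[0,1]$ and $|\log\rho|\leq1/(2H)$, we obtain
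\begin{equation}\label{eq:three}
|c|\leq2H,\qquad\|\gamma\|\ll1+|c|,\qquad\bigl||ct+d|-1\bigr|\leq H^{-1}.
\end{equation}
For fixed $\gamma$ with $c\neq0$, the last inequality confines $t$ to a set of measure at most $4/(H|c|)$. The pair $(z,y)$ ranges over a rectangle of area one. Therefore
$$
\vol(V\cap\gamma^{-1}V)\leq\frac4{H|c|}.
$$

By \eqref{eq:three} and lemma \ref{lem:count}, the sum \eqref{eq:overlap} has $O(1)$ non-zero terms with $|c|\leq1$, each at most $1$. For $R\geq1$, it has $O(R^2)$ non-zero terms with $R<|c|\leq2R$, each at most $4/(HR)$. It has none with $|c|>2H$. Thus
$$
\|m_x\|_2^2\ll1+\sum_{\substack{R=1,2,4,\dots\\R\leq2H}}\frac{R^2}{HR}\ll1,
$$
as claimed.
\end{proof}

\subsection{A trace inequality}

\begin{proposition}\label{prop:trace}
Let $H\geq1$ and $T=H^3$. For all $F\in C^\infty(M)$ and $x\in M$,
$$
\frac1T\int_0^T|F(xn(t))|\,dt\ll\sum_{j,l\in\{0,1\}}H^{-2j-l}\|Z^jY^lF\|_2.
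$$
\end{proposition}
\begin{proof}
By the fundamental theorem of calculus, every $\phi\in C^1[0,b]$ satisfies
$$
|\phi(0)|\leq\frac1b\int_0^b\bigl(|\phi|+b|\phi'|\bigr).
$$
Apply this to $F(xn(t)\bar n(z)a(y))$, first in $y$ with $b=H^{-1}$, and then in $z$ with $b=H^{-2}$. In view of \eqref{eq:coord}, we get
$$
|F(xn(t))|\ll H^3\sum_{j,l\in\{0,1\}}H^{-2j-l}\int_0^{H^{-1}}\!\!\int_0^{H^{-2}}|Z^jY^lF(xn(t)\bar n(z)a(y))|\,dz\,dy.
$$
Averaging over $0\leq t\leq H^3$ and using \eqref{eq:unfold}, we find
$$
\frac1T\int_0^T|F(xn(t))|\,dt\ll\sum_{j,l\in\{0,1\}}H^{-2j-l}\int_M|Z^jY^lF|\,m_x\,dg.
$$
Now apply the Cauchy--Schwarz inequality and lemma \ref{lem:mult}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Differentiating a period integral introduces polynomial weights. For integers $r\geq0$, put
$$
f\star\sigma_T^r(x):=\frac1T\int_0^T(t/T)^r\psi(t)f(xn(t))\,dt.
$$
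For $W$ in the Lie algebra, $W(n(t)\cdot f)=n(t)\cdot(W_tf)$ with $W_t=n(-t)Wn(t)$. Explicitly,
$$
X_t=X,\qquad Y_t=Y+tX,\qquad Z_t=Z-2tY-t^2X.
$$
So if $B$ is a monomial in $X,Y,Z$ with $j$ factors $Z$ and $l$ factors $Y$, then
\begin{equation}\label{eq:deriv}
B(f\star\sigma_T)=\sum_{r=0}^{2j+l}T^r\,(B_rf)\star\sigma_T^r.
\end{equation}
Here $B_r$ depends only on $B$ and $r$, and is a linear combination of monomials of the same order as $B$.

\subsection{Estimate of $\|f\star\sigma_H^r\|_2$}

\begin{proposition}\label{prop:L2}
For all $f\in C^\infty(M)$, $H\geq1$ and integers $r\geq0$,
$$
\|f\star\sigma_H^r\|_2\ll(|\lambda|H)^{-1/2}S_{2,1}(f).
$$
\end{proposition}
\begin{proof}
By Stone's theorem, $n(t)$ acts on $L^2(M)$ as $\int_\RR e^{it\xi}\,dP(\xi)$, for a unique projection-valued measure $P$. Let $\mu(E):=\|P(E)f\|_2^2$. This is a measure on $\RR$ of total mass $\|f\|_2^2$.

The relation $a(-y)n(t)a(y)=n(e^{-y}t)$ and the uniqueness of $P$ give $a(-y)P(E)a(y)=P(e^yE)$. Thus $\mu(e^yE)=\|P(E)(a(y)\cdot f)\|_2^2$, and so
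\begin{align*}
|\mu(e^yE)-\mu(e^{y'}E)|&\leq2\|f\|_2\,\|a(y)\cdot f-a(y')\cdot f\|_2\\
&\leq2|y-y'|\,\|f\|_2\|Yf\|_2.
\end{align*}
Taking $E=(1,\infty)$ and $E=(-\infty,-1)$, we conclude that
\begin{equation}\label{eq:density}
d\mu(\xi)\leq2\|f\|_2\|Yf\|_2\,\frac{d\xi}{|\xi|}\qquad\text{on }\RR\setminus\{0\}.
\end{equation}

Integration by parts gives $|\int_0^1s^re^{i\eta s}\,ds|\leq\min(1,2/|\eta|)$ for real $\eta$. Hence
$$
\|f\star\sigma_H^r\|_2^2=\int_\RR\Bigl|\int_0^1s^re^{iH(\lambda+\xi)s}\,ds\Bigr|^2d\mu(\xi)
\ll\int_\RR\frac{d\mu(\xi)}{1+H^2(\lambda+\xi)^2}.
$$
By \eqref{eq:density}, the range $|\xi|\geq|\lambda|/2$ contributes at most $4\pi\|f\|_2\|Yf\|_2/(|\lambda|H)$ to the last integral. In the range $|\xi|<|\lambda|/2$, the denominator is at least $1+H^2\lambda^2/4\geq|\lambda|H$, so this range contributes at most $\|f\|_2^2/(|\lambda|H)$.
\end{proof}

\subsection{Proof of theorem \ref{thm:main}}
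First let $k=0$. Put $H=T^{1/3}$ and $F=f\star\sigma_H$. Then
$$
F\star\sigma_T(x)=\frac1H\int_0^H\Bigl(\frac1T\int_h^{T+h}\psi(t)f(xn(t))\,dt\Bigr)dh,
$$
and the inner average differs from $f\star\sigma_T(x)$ by at most $2h\|f\|_\infty/T$. Therefore
$$
|f\star\sigma_T(x)|\leq\frac1T\int_0^T|F(xn(t))|\,dt+\frac HT\|f\|_\infty.
$$
For $j,l\in\{0,1\}$, formula \eqref{eq:deriv} with $H$ in place of $T$ and proposition \ref{prop:L2} give
$$
H^{-2j-l}\|Z^jY^lF\|_2\ll(|\lambda|H)^{-1/2}S_{2,3}(f).
$$
By proposition \ref{prop:trace} and Sobolev embedding, it follows that
\begin{equation}\label{eq:k0}
\|f\star\sigma_T\|_\infty\ll\bigl(|\lambda|^{-1/2}T^{-1/6}+T^{-2/3}\bigr)S_{2,3}(f).
\end{equation}
This proves \eqref{eq:main} for $k=0$.

For general $k$, let $I(u):=\int_0^u\psi(t)f(xn(t))\,dt$. Using \eqref{eq:k0} for $u\geq1$ and the trivial bound for $u<1$, we have
$$
\max_{0\leq u\leq T}|I(u)|\ll(1+|\lambda|^{-1/2})\,T^{5/6}S_{2,3}(f).
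$$
The weight $(t/T)^r$ is monotone and takes values in $[0,1]$, so integration by parts gives
$$
|f\star\sigma_T^r(x)|\leq\frac2T\max_{0\leq u\leq T}|I(u)|\ll(1+|\lambda|^{-1/2})\,T^{-1/6}S_{2,3}(f).
$$
Apply this to each function $B_rf$ in \eqref{eq:deriv}, where $B$ has order at most $k$. Since $r\leq2k$ and $S_{2,3}(B_rf)\ll S_{2,k+3}(f)$, we obtain \eqref{eq:main}. This proves theorem \ref{thm:main}, and with it theorem \ref{thm:TV}. \qed

\section{Proof of Theorem \ref{thm:sparse}}\label{sec:sparse}

The argument is that of \cite[Theorem 3.1]{V}. By uniform approximation, we may assume that $f$ is smooth and has zero average. We use the unique ergodicity of the horocycle flow, due to Furstenberg \cite{Fu}: for such $f$, the averages $\frac1T\int_0^Tf(xn(t))\,dt$ tend to zero as $T\to\infty$, uniformly in $x\in M$.

\begin{lemma}\label{lem:AP}
For real $K\geq1$ and integers $J\geq1$, let
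$$
A_{J,K}(x):=\frac1J\sum_{j=0}^{J-1}f(xn(jK)).
$$
Then $\|A_{J,K}\|_\infty\to0$ as $J/K^5\to\infty$.
\end{lemma}
\begin{proof}
Fix $0<\ve<1$ and a smooth $\phi\geq0$ with integral $1$ and support in $(0,\ve)$. Let $T=JK$. By Poisson summation,
\begin{align*}
A_{J,K}(x)&=\frac1J\int_0^T\sum_{j\in\ZZ}\phi(t-jK)f(xn(t))\,dt+O_f(\ve)\\
&=\sum_{r\in\ZZ}\hat\phi(r/K)\,\frac1T\int_0^Te^{2\pi irt/K}f(xn(t))\,dt+O_f(\ve).
\end{align*}
The term $r=0$ tends to zero uniformly in $x$. By theorem \ref{thm:main} and the rapid decay of $\hat\phi$, the sum of the other terms is
$$
\ll_fT^{-1/6}\sum_{r\neq0}|\hat\phi(r/K)|\bigl(1+|r/K|^{-1/2}\bigr)\ll_{\phi}KT^{-1/6}=(K^5/J)^{1/6}.
$$
Let $J/K^5\to\infty$, and then let $\ve\to0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sparse}]
Since $\delta<1/11$, we can choose $\theta$ with $5\delta<\theta<(1-\delta)/2$. Let $J=\lceil N^\theta\rceil$ and $K_m=(1+\delta)m^\delta$. For $0\leq j<J$, replacing $m$ by $m+j$ changes the average in the theorem by $O_f(J/N)$. Moreover,
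$$
(m+j)^{1+\delta}=m^{1+\delta}+jK_m+O(J^2m^{\delta-1}).
$$
Averaging over $j$, we get for $N\geq2$
$$
\Bigl|\frac1N\sum_{m=1}^Nf(xn(m^{1+\delta}))\Bigr|\leq\max_{1\leq m\leq N}\|A_{J,K_m}\|_\infty+O_f(J^2N^{\delta-1}\log N).
$$
The error term tends to zero because $2\theta<1-\delta$. The maximum tends to zero by lemma \ref{lem:AP}, because $J/K_m^5\gg N^{\theta-5\delta}$.
\end{proof}

\end{document}
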